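# Groupoid models and nuclearity for product systems over submonoids of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a groupoid Fell bundle model for the Toeplitz and covariance algebras, full and reduced, of every product system over every submonoid of a group. This extends and corrects a theorem of Rennie, Robertson and Sims, whose Toeplitz isomorphism holds exactly when the left actions are compact. We deduce a nuclearity criterion for all Fock-covariant representations of compactly aligned systems over finitely aligned monoids, under an optimal amenability hypothesis. We also construct a quasi-lattice order whose boundary quotient is nuclear and whose Toeplitz algebra is not.

## 1. Introduction

Let $P$ be a submonoid of a discrete group $G$. Let $X=(X_p)_{p\in P}$ be a product system over $A=X_e$, with nondegenerate left actions $\varphi_p$. We call $X$ *proper* if $\varphi_p(A)\subset\mathcal K(X_p)$ for all $p$, *injective* if all $\varphi_p$ are injective, and *full* if all $X_p$ are full. Products of subspaces denote closed linear spans.

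The creation operators $\lambda(x)$ on $\mathcal F=\bigoplus_rX_r$ generate the algebra $\mathcal T_\lambda(X)$. Its $G$-grading is a Fell bundle $\mathcal B=(B_g)$, and we put $\mathcal T_c(X)=C^*(\mathcal B)$. Write $\mathcal O(X)$ for Sehnem's covariance algebra and $\mathcal O_\lambda(X)$ for its reduced version. For compactly aligned systems over quasi-lattice orders, $\mathcal T_c(X)=\mathcal{NT}_X$. If $X$ is also injective, then $\mathcal O(X)=\mathcal{NO}_X$ and $\mathcal O_\lambda(X)=\mathcal{NO}^r_X$ [DKKLL, Se1]. Let $\mathcal G$ be the groupoid of $C^*_\lambda(P)$ and $\partial\mathcal G$ its boundary.

### Previous results

For compactly aligned systems over quasi-lattice orders, Rennie, Robertson and Sims construct a Fell bundle $\mathcal E$ over $\mathcal G$. They state that
$$\Psi:\mathcal{NT}_X\to C^*(\mathcal G,\mathcal E),\qquad \Pi:\mathcal{NO}_X\to C^*(\partial\mathcal G,\mathcal E)$$
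are isomorphisms, the second for injective $X$ [RRS, Theorems 5.1 and 5.2; we refer to the arXiv version].

This needs correction. If $P=\mathbb N$ and $X_n=(\ell^2)^{\otimes n}$, then $\mathcal{NT}_X=\mathcal O_\infty$ is simple. But the open invariant set $\mathbb N\subset\mathbb N\cup\{\infty\}$ gives a nontrivial ideal of $C^*(\mathcal G,\mathcal E)$. Nuclearity does not pass to subalgebras, so the applications in [RRS] are also affected.

Hossain and Sundar [HS1, HS2] obtain a groupoid model of $\mathcal T_\lambda(X)$ up to Morita equivalence. They treat full proper systems over Ore monoids with an order unit.

Nuclearity results are known for right LCM monoids with controlled maps [KKLL], and for certain systems with $\mathcal K(X_p)\subset\varphi_p(A)$ [KLS]. The most recent result is due to Kakariadis and Paraskevas [KP2, Theorem E]. They assume that:

- $G$ is amenable;
- each $pP\cap qP$ is a finite *disjoint* union of principal right ideals;
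- $X$ is compactly aligned;
- $t$ is an injective, gauge-equivariant, Fock-covariant representation.

They prove that $C^*(t)$ is nuclear if and only if $A$ embeds nuclearly in its fixed-point algebra.

### New results

In Section 3 we define *coherent* sections by a compatibility condition on their values at pairs of points.

**Theorem A.** *For every $P\subset G$ and every $X$ there are Fell bundles $\mathcal E$ and $\mathcal E^\partial$ over $\mathcal G$ with the following properties.*

*(a) Their \*-algebras of coherent compactly supported sections have enveloping C\*-algebras $\mathcal T_c(X)$ and $\mathcal O(X)$. The closures of these \*-algebras in the reduced section algebras are $\mathcal T_\lambda(X)$ and $\mathcal O_\lambda(X)$.*

*(b) Suppose $X$ is proper, and either $X$ is full or $P$ is finitely aligned. Then all compactly supported continuous sections are coherent. Hence*
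$$\mathcal T_c(X)\cong C^*(\mathcal G,\mathcal E),\qquad \mathcal O(X)\cong C^*(\mathcal G,\mathcal E^\partial),$$
*and likewise for the reduced algebras.*

*(c) If $X$ is injective, then $\mathcal E^\partial$ vanishes off $\partial\mathcal G$. If $P$ is also finitely aligned, then $\mathcal E^\partial=\mathcal E$ on $\partial\mathcal G$.*

In the setting of [RRS], $\mathcal E$ is their bundle and coherence is explicit (Proposition 3.2).

Here $P$ is *finitely aligned* if each $pP\cap qP$ equals $FP$ for some finite $F$. In that case $X$ is *compactly aligned* if $F$ can be chosen so that $(k\otimes1)(k'\otimes1)\in\mathcal K(X_r)$ for all $r\in F$, $k\in\mathcal K(X_p)$ and $k'\in\mathcal K(X_q)$. Proper systems have this property.

For arbitrary $P$, put $\mathcal K_p=\lambda(X_p)\lambda(X_p)^*$. Call $X$ *aligned* if
$$\mathcal K_p\mathcal K_q\subset\overline{\textstyle\sum_{r\in pP\cap qP}\mathcal K_rB_e}\qquad(p,q\in P).$$
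Compactly aligned systems over finitely aligned monoids are aligned (Lemma 4.1).

**Theorem B.** *Let $X$ be aligned, and let $\Psi:\mathcal T_c(X)\to C^*(\mathcal G,\mathcal E)$ be the canonical map. There is a \*-homomorphism $\rho:C^*(\mathcal G,\mathcal E)\to\mathcal T_c(X)^{**}$ such that $\rho\Psi$ is the canonical inclusion. So $\Psi$ is injective. If $\Psi$ is surjective, then $X$ is proper.*

Thus, for compactly aligned systems over finitely aligned monoids, $\Psi$ is an isomorphism if and only if $X$ is proper.

**Theorem C.** *Suppose $C^*_\lambda(P)$ is nuclear.*

*(a) If $X$ is aligned, or if $P$ is right LCM and $X$ is arbitrary, then $\mathcal T_c(X)=\mathcal T_\lambda(X)$ and $\mathcal O(X)=\mathcal O_\lambda(X)$.*

*(b) Let $X$ be aligned. A \*-homomorphism $\tau:\mathcal T_c(X)\to L$ is nuclear if and only if $\tau|_A$ is nuclear. A quotient $L$ of $\mathcal T_c(X)$ is nuclear if and only if $A\to L$ is nuclear. The algebra $\mathcal T_\lambda(X)$ is nuclear, or exact, if and only if $A$ is.*

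*If $P$ is finitely aligned and $X$ is proper and injective, the conclusions about $\mathcal O(X)$ and its quotients require only amenability of $\partial\mathcal G$.*

Part (b) removes four hypotheses from [KP2, Theorem E]: disjointness, injectivity, equivariance, and amenability of $G$. For instance, it covers all finitely generated submonoids of $\mathbb Z^d$, whereas disjointness already fails for $\{0,2,3,\dots\}$.

The hypothesis on $P$ in (b) is necessary, as $X_p=\mathbb C$ shows. It is strictly weaker than embeddability in an amenable group [DL]. Alignment cannot be dropped from (b), by the non-exact example over $\mathbb N^2$ in [KP2]. Our last theorem shows that properness cannot be dropped from the final sentence.

**Theorem D.** *There is a countable quasi-lattice ordered group $(G,P)$ for which $\partial\mathcal G$ is amenable and $\mathcal G$ is not. It carries a compactly aligned product system of nonzero Hilbert spaces such that $\mathcal{NO}_X\to\mathcal{NO}_X^r$ is not injective, neither algebra is nuclear, and $\Pi$ is not injective.*

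So the assertion about $\mathcal{NT}_X$ in [RRS, Theorem 6.3] is true, by Theorem C. Its boundary assertion and [RRS, Proposition 6.4] are false in general.

## 2. Preliminaries

A *monomial* is a finite product of operators $\lambda(x)$ and $\lambda(x)^*$. Replace each $\lambda(x)$, $x\in X_p$, by the map $r\mapsto pr$ on $P$, and each adjoint by the partial inverse. The composite is $r\mapsto gr$ on a right ideal $S$, where $g$ is the corresponding product of the $p^{\pm1}$. We call $(g,S)$ the *type* of the monomial. The space $B_g$ is the closed span of the monomials of degree $g$.

The sets $S$, together with $\emptyset$, form the family $\mathcal J$ of constructible ideals. It is closed under intersections, and its nonempty members are finite intersections of sets $hP$, $h\in G$. If $P$ is finitely aligned, they are finite unions of principal right ideals.

Let $\ell^\infty(P)$ act diagonally on $\mathcal F$. For $b$ of type $(g,S)$, induction on length gives
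$$b=b1_S,\qquad b1_R=1_{g(R\cap S)}b,\qquad b(\xi\eta)=(b\xi)\eta, \tag{1}$$
for $R\subset P$, $r\in S$, $\xi\in X_r$ and $\eta\in X$.

We recall the groupoids from [Li]. Let $\mathcal A$ be the Boolean algebra of subsets of $P$ generated by $\mathcal J$, and put
$$D=\overline{\operatorname{span}}\{1_U:U\in\mathcal A\}=C(\Omega).$$
Write $[U]\subset\Omega$ for the clopen set corresponding to $U$. Each type $(g,S)$ gives a homeomorphism $[S]\to[gS]$. For fixed $g$ these glue to a map $\theta_g$ on an open set $\Omega_g$. This is a partial action, with groupoid $\mathcal G=\{(g,\omega):\omega\in\Omega_g\}$.

One has $C^*_\lambda(P)=C^*_r(\mathcal G)$, which is nuclear exactly when $\mathcal G$ is amenable. The boundary $\partial\Omega$ is the closure of the maximal filters on $\mathcal J$. Equivalently, $\omega\in\partial\Omega$ if and only if every $U$ with $\omega\in[U]$ contains a principal right ideal. We put $\partial\mathcal G=\mathcal G|_{\partial\Omega}$.

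If $P$ is right LCM, $D$ is universal for projections $(z_S)_{S\in\mathcal J}$ with $z_P=1$, $z_\emptyset=0$ and $z_Sz_R=z_{S\cap R}$. For quasi-lattice orders, $\Omega$ is the space of directed hereditary subsets of $G$ containing $e$, and $\theta_g\omega=g\omega$.

Fell bundles over groupoids are upper semicontinuous and need not be saturated. As usual for étale groupoids, the full section algebra is the enveloping C\*-algebra of $\Gamma_c$.

Let $u$ be the left regular representation of $G$. We use three facts about a Fell bundle $\mathcal C$ over $G$ [Ex, 18.4, 19.8, 25.11].

- **(F1)** If $\pi$ represents $\mathcal C$, then $c\mapsto\pi(c)\otimes u_g$, for $c\in C_g$, extends to $C_r^*(\mathcal C)$.
- **(F2)** A C\*-algebra graded by $\mathcal C$ is $C_r^*(\mathcal C)$ if it has a faithful conditional expectation onto $C_e$ that kills the other fibres.
- **(F3)** If $C^*_r(\mathcal C)$ is nuclear, then $C^*(\mathcal C)=C_r^*(\mathcal C)$.

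## 3. The model

### The bundles

Put $\widetilde B_g=B_gD\subset\mathcal L(\mathcal F)$. By (1), these spaces form a Fell bundle $\widetilde{\mathcal B}$ over $G$, and $D$ acts by central multipliers on $\widetilde B_e$. A similar enlargement is used for dynamical systems in [HS2].

For finite $F\subset G$, Sehnem's submodule of $\mathcal F$ is
$$\mathcal F_F=\bigoplus_r\{\xi\in X_r:\ \xi X_s=0\text{ whenever }h\in F,\ r\notin hP,\ rs\in hP\}.$$
These submodules decrease as $F$ grows. Checking on $\lambda(x)$, $\lambda(x)^*$ and $D$ gives $\widetilde B_g\mathcal F_F\subset\mathcal F_{gF}$. Therefore
$$N^\partial=\{f\in\widetilde B_e:\inf_F\|f|_{\mathcal F_F}\|=0\}$$
is an ideal satisfying $\widetilde B_gN^\partial\widetilde B_g^*\subset N^\partial$. The ideal $N^\partial\cap B_e$ is the strong covariance ideal. The full and reduced algebras of the corresponding quotient of $\mathcal B$ are $\mathcal O(X)$ and $\mathcal O_\lambda(X)$ [Se1, Se2, KP1].

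Let $N$ be $0$ or $N^\partial$. Put $\widetilde C_g=\widetilde B_g/\widetilde B_gN$, and let $C_g\cong B_g/B_g(N\cap B_e)$ be the image of $B_g$. Define
$$E_{(g,\omega)}=\widetilde C_g\big/\widetilde C_g\,C_0(\Omega\setminus\{\omega\}).$$
The image $f(\omega)$ of $f\in\widetilde C_g$ has norm $\inf\{\|f1_U\|:\omega\in[U]\}$.

As a Hilbert module over the $C(\Omega)$-algebra $\widetilde C_e$, the space $\widetilde C_g$ is the section space of an upper semicontinuous Banach bundle with these fibres. By the first identity in (1), the fibres vanish off $\Omega_g$, and $\widetilde C_g$ consists of the $C_0$-sections over $\Omega_g$. By the second identity, the formulas
$$f(\theta_h\omega)f'(\omega)=(ff')(\omega),\qquad f(\omega)^*=f^*(\theta_g\omega)\qquad(f\in\widetilde C_g,\ f'\in\widetilde C_h)$$
are well defined. They give a Fell bundle over $\mathcal G$. We call it $\mathcal E$ if $N=0$ and $\mathcal E^\partial$ if $N=N^\partial$.

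Its convolution algebra $\Gamma_c$ is a graded \*-subalgebra of $\bigoplus_g\widetilde C_g$. It contains $\widetilde C_e$ and a dense subspace of each $\widetilde C_g$. By the C\*-identity, every representation of $\Gamma_c$ is contractive on each summand. So the full section algebra is $C^*(\widetilde{\mathcal C})$. By (F2), the reduced one is $C_r^*(\widetilde{\mathcal C})$.

### Coherent sections

Put $N_\omega=\{c\in C_e:c(\omega)=0\}$. Evaluation $C_g/C_gN_\omega\to E_{(g,\omega)}$ is isometric by the C\*-identity and has dense range, so it is onto. Hence $E_{(g,\omega)}$ and $E_{(g,\omega')}$ have the common quotient
$$C_g/C_g(N_\omega+N_{\omega'}).$$
A section $f$ is **coherent** if $f(g,\omega)$ and $f(g,\omega')$ have the same image in this quotient, for all $g\in G$ and $\omega,\omega'\in\Omega$. We set $f(g,\omega)=0$ when $\omega\notin\Omega_g$.

**Proposition 3.1.** *An element $f\in\widetilde C_g$ is coherent if and only if $f\in C_g$.*

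*Proof.* Elements of $C_g$ are clearly coherent. Conversely, let $f$ be coherent and let $\varepsilon>0$. Choose a partition $U_1,\dots,U_n\in\mathcal A$ of $P$ and elements $c_i\in C_g$ with
$$\Big\|f-\sum_ic_i1_{U_i}\Big\|\le\varepsilon.$$
Put $N_i=\{c\in C_e:c1_{U_i}=0\}$. Let $q_i\in C_e^{**}$ be the central projection with $N_i^{**}=(1-q_i)C_e^{**}$.

Let $\pi$ be an irreducible representation of $C_e$ that kills $N_i+N_j$. It factors through $C_e1_{U_i}$, so it is contained in the restriction of an irreducible representation of $\widetilde C_e1_{U_i}$. The latter factors through a fibre. Thus $\pi(N_\omega)=0$ for some $\omega\in[U_i]$. Similarly $\pi(N_{\omega'})=0$ for some $\omega'\in[U_j]$.

In $C_g/C_g(N_\omega+N_{\omega'})$, both $c_i$ and $c_j$ lie within $\varepsilon$ of the common image of $f$. So $\|\pi((c_i-c_j)^*(c_i-c_j))\|\le4\varepsilon^2$. Taking the supremum over $\pi$ gives
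$$\|(c_i-c_j)q_iq_j\|\le2\varepsilon.$$

Put $q_i'=q_i\prod_{k<i}(1-q_k)$ and $c=\sum_ic_iq_i'\in C_g^{**}$. The $q_i'$ are orthogonal central projections whose sum dominates each $q_j$. Hence $\|(c-c_j)q_j\|\le2\varepsilon$ for every $j$.

Consider the diagonal map $\Delta:C_g\to\bigoplus_jC_g/C_gN_j$, with the maximum norm on the target. We have shown that $(c_j)_j$ lies within $2\varepsilon$ of $\Delta^{**}(c)$. Every functional that kills $\Delta(C_g)$ kills $\Delta^{**}(c)$. By Hahn–Banach, $(c_j)_j$ has distance at most $2\varepsilon$ from $\Delta(C_g)$.

So some $c'\in C_g$ satisfies $\|(c'-c_j)1_{U_j}\|\le3\varepsilon$ for all $j$. Then $\|f-c'\|\le4\varepsilon$. ∎

### Proof of Theorem A

**(a)** By Proposition 3.1, the coherent compactly supported sections form the \*-algebra $\bigoplus_g(C_g\cap\Gamma_c)$. It contains $C_e$ and the images of all monomials. As above, its enveloping algebra is $C^*(\mathcal C)$. By (F2), its closure in $C^*_r(\widetilde{\mathcal C})$ is $C^*_r(\mathcal C)$.

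**(b)** The set $D_0=\{d\in D:Ad\subset B_e\}$ is a unital C\*-subalgebra of $D$. Since $B_g=B_gA$, it suffices to prove $D_0=D$.

Suppose $1_S\in D_0$, and let $x,y\in X_p$. Since $X_p=AX_pA$, the algebra $B_e$ contains
$$\lambda(x)1_S\lambda(y)^*=\lambda(x)\lambda(y)^*1_{pS}\quad\text{and}\quad\lambda(x)^*1_S\lambda(y)=\langle x,y\rangle1_{p^{-1}S\cap P}.$$
Properness gives $A1_{pP}\subset\mathcal K_p$, so the first formula gives $1_{pS}\in D_0$. In particular $1_{pP}\in D_0$ for every $p$, which suffices if $P$ is finitely aligned. If $X$ is full, the second formula gives $1_{p^{-1}S\cap P}\in D_0$. These two operations produce every nonempty constructible ideal from $P$.

**(c)** If $X$ is injective, then $\mathcal F_F=1_{P_F}\mathcal F$, where
$$P_F=\{r\in P:\text{for each }h\in F,\ rP\subset hP\text{ or }rP\cap hP=\emptyset\}.$$
Treating the elements of $F$ one at a time shows that $P_F$ meets every principal right ideal.

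If $\omega\notin\partial\Omega$, choose $U\in\mathcal A$ with $\omega\in[U]$ that contains no principal right ideal. It is a Boolean combination of sets $hP$, with $h$ in some finite $F$. Any $r\in U\cap P_F$ would satisfy $rP\subset U$. So $U\cap P_F=\emptyset$ and $\widetilde B_e1_U\subset N^\partial$. Thus $\mathcal E^\partial$ vanishes over $\omega$.

For the second assertion, consider the dense set of elements of $\widetilde B_e$ of the form
$$f=\sum_{i=1}^nb_i1_{S_i},\qquad b_i\text{ of type }(e,R_i),\quad S_i\in\mathcal J,\quad S_i\subset R_i. \tag{2}$$
Their *atoms* are the sets $U_\sigma=\{r\in P:r\in S_i\Leftrightarrow i\in\sigma\}$. By (1), $f|_{X_{rs}}=f|_{X_r}\otimes1$ whenever $r$ and $rs$ lie in the same atom.

Let $P$ be finitely aligned and $\omega\in[U_\sigma]$. Write $\bigcap_{i\in\sigma}S_i$ as a finite union of principal ideals. One of them, say $rP$, has $\omega\in[rP]$. Then $r\in U_\sigma$, since $\omega\notin[S_j]$ for $j\notin\sigma$. For any $r\in U_\sigma$ with $\omega\in[rP]$ we have
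$$\|f(\omega)\|\le\|f1_{U_\sigma\cap rP}\|=\|f|_{X_r}\|, \tag{3}$$
where the left side is computed in $\mathcal E$.

If $\omega\in\partial\Omega$, then $U_\sigma\cap rP$ contains a principal right ideal, and hence some $rs\in P_F$. Injectivity gives $\|f|_{X_r}\|=\|f|_{X_{rs}}\|\le\|f|_{\mathcal F_F}\|$. By continuity, $\|f(\omega)\|\le\inf_F\|f|_{\mathcal F_F}\|$ for all $f\in\widetilde B_e$. So dividing by $N^\partial$ does not change the bundle over $\partial\mathcal G$. ∎

### The quasi-lattice case

**Proposition 3.2.** *Let $(G,P)$ be quasi-lattice ordered and $X$ compactly aligned. Then $\mathcal E$ is the bundle of [RRS]: the fibre $E_{(g,\omega)}$ is the closed span of the images of the spaces $\mathcal K(X_p,X_{gp})$, $p\in\omega$, in $\varinjlim_{r\in\omega}\mathcal L(X_r,X_{gr})$.*

*For $\omega\subset\omega'$, let $j:E_{(g,\omega)}\to E_{(g,\omega')}$ be the natural map. A section $f$ is coherent if and only if, for all $g$ and all $\omega\subset\omega'$,*
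$$f(g,\omega')-j(f(g,\omega))\in\overline{\operatorname{span}}\{\text{images of }\mathcal K(X_p,X_{gp}):p\in\omega'\setminus\omega\}. \tag{4}$$

*Proof.* By compact alignment, $B_g$ is densely spanned by the operators $\lambda(T)$, $T\in\mathcal K(X_p,X_{gp})$ [Fo]. Here $\lambda(T)$ acts on $X_r$ as $T\otimes1$ if $r\ge p$, and as $0$ otherwise.

If $\omega\in[U]$, then all sufficiently large $r\in\omega$ lie in $U$. Together with (3), which does not use injectivity, this gives $\|b(\omega)\|=\lim_{r\in\omega}\|b|_{X_r}\|$ for $b\in B_g$. This identifies the fibres. It also identifies the $\lambda(T)$ with the sections that define the topology in [RRS].

Each $\lambda(T)$ satisfies (4), and so does every element of $B_g$. A coherent section agrees at any two points $(g,\omega),(g,\omega')$ with an element of $B_g$, because $B_g(N_\omega+N_{\omega'})=B_gN_\omega+B_gN_{\omega'}$. So it satisfies (4).

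Conversely, assume (4), and fix $g,\omega_1,\omega_2$. Put $\omega=\omega_1\cap\omega_2\in\Omega$. Subtracting an element of $B_g$, we may assume $f(g,\omega)=0$. Then $f(g,\omega_1)$ lies in the closed span of values of operators $\lambda(T)$ with $p\notin\omega_2$. These operators lie in $B_gN_{\omega_2}$, so $f(g,\omega_1)$ has image zero in the common quotient. By symmetry, so does $f(g,\omega_2)$. ∎

## 4. Extending representations

**Lemma 4.1.** *A compactly aligned system over a finitely aligned monoid is aligned.*

*Proof.* Let $T\in\mathcal K_p\mathcal K_q$, and write $pP\cap qP=FP$ as in the definition. Then $T1_{rP}\in\mathcal K_r$ for $r\in F$. Choose positive contractions $k_r\in\mathcal K_r$ with $\|k_rT-T1_{rP}\|<\varepsilon$. The projections $1_{rP}$ commute with $B_e$, so induction gives
$$\Big\|\Big(\prod_{r\in F}(1-k_r)\Big)T-T\prod_{r\in F}(1-1_{rP})\Big\|\le|F|\varepsilon.$$
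The second term is zero, and $T-\big(\prod_r(1-k_r)\big)T\in\sum_r\mathcal K_rB_e$. ∎

The next lemma uses Fowler's range projections [Fo].

**Lemma 4.2.** *Let $X$ be aligned, and let $\pi$ be a nondegenerate representation of $\mathcal T_c(X)$ on $H$.*

*(i) There is a unital \*-homomorphism $\zeta:D\to\pi(B_e)''$ such that the projections $z_R=\zeta(1_R)$ satisfy*
$$\pi(b)z_R=z_{g(R\cap S)}\pi(b)\qquad(b\text{ of type }(g,S),\ R\in\mathcal J). \tag{5}$$
*The formula $\rho(bd)=\pi(b)\zeta(d)$ defines a representation of $\widetilde{\mathcal B}$.*

*(ii) Let a unital C\*-algebra $Q$ act unitally on $H$, commuting with $\pi$. If the product map is min-continuous on $A\odot Q$, then it is min-continuous on $B_e\odot Q$.*

*Proof.* **The projections.** Let $e_p$ be the projection onto $\pi(X_p)H=\pi(\mathcal K_p)H$. Then $e_r\le e_p$ for $r\in pP$. For a right ideal $R$, put $z_R=\bigvee_{r\in R}e_r$. Nondegeneracy gives $z_P=1$.

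Alignment gives $\pi(kk')=z_{pP\cap qP}\pi(kk')$ for $k\in\mathcal K_p$ and $k'\in\mathcal K_q$. Passing to limits along approximate units yields
$$e_pe_q=z_{pP\cap qP}\,e_pe_q=z_{pP\cap qP}.$$
So the $e_p$ commute, and $R\mapsto z_R$ preserves finite intersections and unions. It therefore extends to the Boolean algebra generated by the right ideals. This defines $\zeta$.

Let $t=\pi(\lambda(x))$ with $x\in X_p$. Then $t$ maps $e_qH$ into $e_{pq}H$, and $t^*$ maps $e_{pq}H$ into $e_qH$. Hence $tz_R=z_{pR}t$. Also
$$z_Rt=z_{R\cap pP}\,t=tz_{p^{-1}R\cap P}.$$
This proves (5) for creation operators and their adjoints, and hence for all monomials. Taking $R=P$ gives $\pi(b)=z_{gS}\pi(b)$. Taking $g=e$ then shows that each $z_R$ commutes with $\pi(B_e)$.

**The norm estimate.** Let $Q$ satisfy the hypotheses of (ii). For $b_i,S_i$ as in (2) and $c_i\in Q$, we claim that
$$\Big\|\sum_i\pi(b_i)z_{S_i}c_i\Big\|\le\Big\|\sum_ib_i1_{S_i}\otimes c_i\Big\|_{\min}. \tag{6}$$

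Let $W$ be the operator on the left, and put $z_\sigma=\zeta(1_{U_\sigma})$. The projection $z_\sigma$ lies under the supremum of the $e_r$ with $r\in\bigcap_{i\in\sigma}S_i$. It annihilates $e_r$ if $r\in S_j$ for some $j\notin\sigma$. So the commuting projections $z_\sigma e_r$, over all $\sigma$ and $r\in U_\sigma$, have supremum $1$. They commute with $W$, and therefore
$$\|W\|\le\sup_\sigma\ \sup_{r\in U_\sigma}\Big\|\sum_{i\in\sigma}\pi(b_i)c_ie_r\Big\|.$$

Fix $r\in U_\sigma$. The map $\xi\otimes v\mapsto\pi(\lambda(\xi))v$ is a unitary $X_r\otimes_AH\to e_rH$. For $i\in\sigma$, (1) gives $b_i\lambda(\xi)=\lambda(b_i\xi)$. So this unitary identifies $\pi(b_i)c_i$ with $b_i|_{X_r}\otimes c_i$.

By hypothesis $A\otimes_{\min}Q$ acts on $H$, and
$$X_r\otimes_AH\cong(X_r\otimes Q)\otimes_{A\otimes_{\min}Q}H.$$
The algebra $\mathcal L(X_r)\otimes_{\min}Q$ acts on the exterior tensor product $X_r\otimes Q$. Hence
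$$\Big\|\sum_{i\in\sigma}\pi(b_i)c_ie_r\Big\|\le\Big\|\sum_{i\in\sigma}b_i|_{X_r}\otimes c_i\Big\|_{\min}.$$
The last tensor is the image of $\sum_ib_i1_{S_i}\otimes c_i$ under restriction to $X_r$. This proves (6).

Taking $S_i=R_i$ gives (ii). Taking $Q=\mathbb C$ shows that $\rho$ is well defined and contractive on $\widetilde B_e$. By (1), (5) and the C\*-identity, it is well defined and contractive on every $\widetilde B_g$, and it respects products and adjoints. ∎

**Proof of Theorem B.** Apply Lemma 4.2(i) to the universal representation. Since $C^*(\mathcal G,\mathcal E)=C^*(\widetilde{\mathcal B})$, this gives $\rho$.

Suppose $\Psi$ is onto. Applying the conditional expectations gives $B_e=\widetilde B_e$. For $a\in A$, the element $b=a1_{pP}$ then lies in $B_e$, and $b=\rho(b)=ae_p$. Thus $b=be_p$ is a weak limit of elements of $B_e\mathcal K_p$, so it belongs to this closed subspace. Restricting to $X_p$ gives $\varphi_p(a)\in\mathcal K(X_p)$. ∎

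## 5. Amenability and nuclearity

The next argument is that of Exel's approximation property [Ex], with coefficients in the weak closure as in [ABF].

**Lemma 5.1.** *Let $Z=\Omega$ or $\partial\Omega$, and suppose $\mathcal G|_Z$ is amenable. Let $\pi$ represent $\mathcal T_c(X)$ on $H$, and let $\zeta$ be a unital representation of $C(Z)$ satisfying (5). If $b_k\in B_{g_k}$ and the operators $c_k$ commute with $\zeta$, then*
$$\Big\|\sum_k\pi(b_k)c_k\Big\|\le\Big\|\sum_k\pi(b_k)c_k\otimes u_{g_k}\Big\|.$$

*Proof.* Amenability [BO, §5.6] gives a net of finitely supported families $(\xi_{i,h})_{h\in G}$ in $C(Z)_+$ such that $\sum_h\xi_{i,h}^2=1$ and
$$\sum_h\xi_{i,gh}(\theta_g\omega)\,\xi_{i,h}(\omega)\longrightarrow1$$
uniformly on compact subsets of $Z\cap\Omega_g$. Define isometries $V_i:H\to H\otimes\ell^2(G)$ by $V_iv=\sum_h\zeta(\xi_{i,h})v\otimes\delta_h$.

For $b$ of type $(g,S)$ and $c$ commuting with $\zeta$, (5) gives
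$$V_i^*(\pi(b)c\otimes u_g)V_i=\pi(b)\,\zeta\Big(1_{[S]}\sum_h(\xi_{i,gh}\circ\theta_g)\xi_{i,h}\Big)c\longrightarrow\pi(b)c$$
in norm. Linearity and density finish the proof. ∎

**Proof of Theorem C.** The hypothesis says that $\mathcal G$ is amenable.

**(a)** Let $\mathcal C$ be $\mathcal B$ or its covariance quotient. Take a faithful nondegenerate representation of $C^*(\mathcal C)$, and let $\pi$ be the resulting representation of $\mathcal T_c(X)$. It suffices to find $\zeta$ satisfying (5). Lemma 5.1 and (F1) then bound the full norm by the reduced norm.

For aligned $X$, Lemma 4.2 supplies $\zeta$. Now let $P$ be right LCM and $X$ arbitrary. For $R\in\mathcal J$, consider the ideal $I_R=\{c\in B_e:c=c1_R\}$, and let $z_R$ be the projection onto $\pi(I_R)H$. Since $I_R\cap I_S=I_{R\cap S}$, we have $z_Rz_S=z_{R\cap S}$. Also $z_P=1$ and $z_\emptyset=0$. So these projections define a representation of $D$.

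Let $b$ have type $(g,S)$, and put $R'=g(R\cap S)$. By (1), $bI_Rb^*\subset I_{R'}$ and $b^*I_{R'}b\subset I_R$. Thus $\pi(b)$ maps $z_RH$ into $z_{R'}H$, and its adjoint maps $z_{R'}H$ into $z_RH$. This is (5).

**(b)** We use the following criterion [BO, Corollary 3.8.8, after adjoining units]. A \*-homomorphism $T\to L$ is nuclear if and only if $T\odot Q\to L\otimes_{\max}Q$ is min-continuous for every unital C\*-algebra $Q$.

Restrictions of nuclear maps are nuclear. Conversely, suppose $\tau|_A$ is nuclear. Represent $L\otimes_{\max}Q$ faithfully, and cut down to the essential subspace of the resulting representation $\pi$ of $\mathcal T_c(X)$. The product map is min-continuous on $A\odot Q$. By Lemma 4.2(ii), it is min-continuous on $B_e\odot Q$, and hence on each $B_g\odot Q$ by the C\*-identity.

It therefore represents the Fell bundle $(\overline{B_g\odot Q})_g$, with closures taken in $\mathcal T_\lambda(X)\otimes_{\min}Q$. By (F2), this tensor product is the reduced algebra of the bundle. Lemma 5.1 and (F1) give
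$$\Big\|\sum_k\pi(b_k)c_k\Big\|\le\Big\|\sum_kb_k\otimes c_k\Big\|_{\mathcal T_\lambda(X)\otimes_{\min}Q}.$$
So $\tau$ is nuclear.

Suppose in addition that $\tau$ is onto. Let $M=L^{**}$ act on its universal Hilbert space. The product map on $\mathcal T_c(X)\odot M'$ is min-continuous. Arveson's extension theorem then gives a conditional expectation from all bounded operators onto $\tau(\mathcal T_c(X))'=M'$ [BO, Proposition 3.6.5]. So $M'$ and $M$ are injective, and $L$ is nuclear by the theorems of Connes and Choi–Effros. Conversely, every \*-homomorphism into a nuclear algebra is nuclear.

In particular, $\mathcal T_\lambda(X)$ is nuclear if $A$ is. The converse follows from the conditional expectation onto $A$ given by compression to $X_e$. Finally, a C\*-algebra is exact if and only if its faithful Hilbert space representations are nuclear maps. Taking $\tau$ to be such a representation proves the exactness statement.

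**The boundary assertion.** Let $P$ be finitely aligned and $X$ proper and injective. Suppose $\pi$ factors through $\mathcal O(X)$. For $a\in A$ and $d\in C_0(\Omega\setminus\partial\Omega)$, Theorem A(b),(c) gives $ad\in B_e\cap N^\partial$. Hence
$$\pi(a)\zeta(d)=\rho(ad)=\pi(ad)=0.$$
So $\zeta$ factors through $C(\partial\Omega)$, and the preceding proofs apply with $Z=\partial\Omega$. ∎

*Remark.* Theorem C(b) also holds for compactly aligned systems with degenerate left actions, which are allowed in [KP2]. These occur only when $P$ has no nontrivial units. Adjoining a unit to $A$ then gives a nondegenerate compactly aligned system and unitizes $\mathcal T_c(X)$ and $\mathcal T_\lambda(X)$.

## 6. Proof of Theorem D

Let $\Lambda$ be the free group on $\alpha,\beta,\gamma$. It acts amenably on its boundary $Y$. Let $\Sigma$ be the countable set of nonempty proper clopen subsets of $Y$.

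The action of $\Lambda$ on $\Sigma$ is free. Indeed, suppose $h\ne e$ fixes $U\in\Sigma$. After taking complements if necessary, $U$ contains the attracting point of $h$. Then $U$ contains every point except possibly the repelling point. Since $U$ is closed, $U=Y$, a contradiction.

### Step 1: making the action simply transitive

A *tail class* in $\Sigma^I$ is the set of tuples that differ from a given tuple in finitely many coordinates. We construct countable sets $I_n$, tail classes $\Sigma_n\subset\Sigma^{I_n}$, and countable solvable permutation groups $K_n$ of $I_n$, such that
$$G_n=\Big(\bigoplus_{I_n}\Lambda\Big)\rtimes K_n$$
acts freely on $\Sigma_n$. Begin with $I_0=\{0\}$, $\Sigma_0=\Sigma$ and $K_0=1$.

Given $y,y'\in\Sigma_n$ in different orbits, put
$$I_{n+1}=\mathbb Z\times I_n,\qquad K_{n+1}=K_n\wr\mathbb Z,\qquad G_{n+1}=G_n\wr\mathbb Z,$$
using restricted wreath products. Let $\Sigma_{n+1}$ consist of the sequences $(y_k)_{k\in\mathbb Z}$ in $\Sigma_n$ with $y_k=y$ for $k\ll0$ and $y_k=y'$ for $k\gg0$. This is a $G_{n+1}$-invariant tail class.

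The action is free. The sequence of orbits $(G_ny_k)_k$ is not periodic, so a stabilizing element has trivial shift component. Freeness for $G_n$ then makes it trivial.

Embed $I_n$ and $G_n$ at coordinate $0$, and embed $\Sigma_n$ by
$$z\mapsto(\dots,y,y,z,y',y',\dots).$$
This embedding is equivariant, and the images of $y$ and $y'$ differ by a shift.

Every $\Sigma_n$ is countable. By a diagonal enumeration we can treat every pair in $\bigcup_n\Sigma_n$ at some stage, doing nothing if the pair already lies in one orbit. In the limit,
$$G=\Big(\bigoplus_I\Lambda\Big)\rtimes K$$
acts freely and transitively on a tail class $\Sigma_\infty\subset\Sigma^I$. The group $K=\bigcup_nK_n$ is amenable.

### Step 2: the order and its groupoids

Regard tuples in $\Sigma^I$ as subsets of $I\times Y$. Put $\Lambda_0=\langle\alpha,\beta\rangle\subset G_0$. Choose $x\in\Sigma_\infty$ with $x_0\supset\partial\Lambda_0$, and define
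$$P=\{g\in G:gx\subset x\}.$$
Then $g\le h$ if and only if $hx\subset gx$. So $g\mapsto gx$ identifies $(G,\le)$ with $\Sigma_\infty$ ordered by reverse inclusion. Two elements have a common upper bound exactly when all their coordinatewise intersections are nonempty. The intersection is then the least upper bound. Thus $(G,P)$ is quasi-lattice ordered.

By compactness of $Y$, the points of $\Omega$ correspond bijectively to families of nonempty closed sets $Z_i\subset x_i$, through
$$\omega=\{g:Z_i\subset(gx)_i\text{ for all }i\}.$$
The maximal points are the families of singletons. They form a continuous injective image of the compact space $\prod_ix_i$, so $\partial\Omega=\prod_ix_i$. The groupoid $\partial\mathcal G$ is the restriction of $G\ltimes Y^I$ to this closed set.

The action on $Y^I$ is amenable, because
$$C(Y^I)\rtimes_rG\cong\Big(\bigotimes_I\big(C(Y)\rtimes_r\Lambda\big)\Big)\rtimes_rK$$
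is nuclear. Amenability passes to closed subgroupoids [AR, Proposition 5.1.1], so $\partial\mathcal G$ is amenable.

Let $\omega_0$ be the point with $Z_0=\partial\Lambda_0$ and $Z_i=x_i$ for $i\ne0$. Its isotropy group contains $\Lambda_0$. So $\mathcal G$ is not amenable.

### Step 3: the product system

We use a discrete analogue of the product system of a CCR flow. Fix a countable dense $\Lambda$-invariant set $Y_0\subset Y$, and put
$$J_p=(x\setminus px)\cap(I\times Y_0).$$
Then $J_{pq}=J_p\sqcup pJ_q$ and $J_{p\vee q}=J_p\cup J_q$. Moreover, $J_p\setminus J_r$ is infinite whenever $p\not\le r$.

Let $X_p$ have orthonormal basis $\{\delta^p_E:E\subset J_p\text{ finite}\}$, and define
$$\delta^p_E\,\delta^q_{E'}=\delta^{pq}_{E\cup pE'}.$$
This is an injective product system over $\mathbb C$.

The three sets $J_p\setminus J_q$, $J_p\cap J_q$ and $J_q\setminus J_p$ factor $X_{p\vee q}$ as $H_1\otimes H_2\otimes H_3$. Here $X_p=H_1\otimes H_2$ and $X_q=H_2\otimes H_3$. A product $(k\otimes1)(1\otimes k')$ with $k,k'$ compact is compact, as one checks on elementary tensors. So $X$ is compactly aligned.

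We claim that
$$\|b|_{X_r}\|\le\|b|_{X_s}\|\qquad(b\in B_e,\ r\le s).$$
It suffices to treat a finite sum $b=\sum_p\lambda(k_p)$ with $k_p\in\mathcal K(X_p)$. Then
$$b|_{X_s}=b|_{X_r}\otimes1+\sum_{p\le s,\ p\not\le r}k_p\otimes1.$$
Choose pairwise disjoint finite sets $E_n\subset J_s\setminus J_r$, each meeting every $J_p$ that occurs in the last sum. For such $p$ and finite $E\subset J_r$, the sets $(E\cup E_n)\cap J_p$ are distinct. Compactness of $k_p$ gives $(k_p\otimes1)(\xi\otimes\delta_{E_n})\to0$, first for basis vectors $\xi\in X_r$ and then for all $\xi$. This proves the claim.

Every $r$ has a multiple in $P_F$, so the claim gives $N^\partial\cap B_e=0$. Therefore
$$\mathcal{NO}_X=\mathcal{NT}_X,\qquad\mathcal{NO}_X^r=\mathcal T_\lambda(X).$$

### Step 4: the full and reduced norms differ

Put $v_p=\lambda(\delta^p_\emptyset)$. For $g\in\Lambda_0$, the element $p=e\vee g^{-1}$ exists and lies in $\omega_0$. Define $w_g=v_{gp}v_p^*\in B_g$, and set
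$$w=w_\alpha+w_{\alpha^{-1}}+w_\beta+w_{\beta^{-1}}.$$
Each $w_g$ is a contraction that maps $X_r$ into $X_{gr}$. Taking norms of the components of a Fock vector, and using Kesten's formula, gives
$$\|w\|_{\mathcal T_\lambda(X)}\le\|u_\alpha+u_{\alpha^{-1}}+u_\beta+u_{\beta^{-1}}\|=2\sqrt3.$$

For $\omega\in\Omega$, put $J_\omega=\bigcup_{p\in\omega\cap P}J_p$. Then $J_{p\omega}=J_p\sqcup pJ_\omega$. On the Hilbert space with orthonormal basis $\{\delta_{\omega,E}:\omega\in\Omega,\ E\subset J_\omega\text{ finite}\}$, define
$$t(\delta_E^p)\,\delta_{\omega,E'}=\delta_{p\omega,\,E\cup pE'}.$$
This represents $X$. An operator $k\in\mathcal K(X_p)$ acts on the $\omega$-summand as $k\otimes1$ if $p\in\omega$, and as $0$ otherwise. Since each $\omega$ is directed and hereditary, $t$ is Nica covariant.

In this representation each $w_g$ fixes $\delta_{\omega_0,\emptyset}$. So $\|w\|_{\mathcal{NT}_X}=4$, and $\mathcal{NO}_X\to\mathcal{NO}_X^r$ is not injective. By (F3), $\mathcal{NO}_X^r$ is not nuclear, and hence neither is $\mathcal{NO}_X$.

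Finally, $\partial\mathcal G$ is amenable and $\mathcal E$ is separable and saturated. So the full and reduced algebras of $\mathcal E|_{\partial\mathcal G}$ agree [SW, Theorem 1]. By Theorem A, $\Pi$ factors through $\mathcal{NO}^r_X$. It is therefore not injective. ∎

## References

- [ABF] F. Abadie, A. Buss, D. Ferraro, *Amenability and approximation properties for partial actions and Fell bundles*, Bull. Braz. Math. Soc. 53 (2022).
- [AR] C. Anantharaman-Delaroche, J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, 2000.
- [BO] N. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, AMS, 2008.
- [DKKLL] A. Dor-On, E. Kakariadis, E. Katsoulis, M. Laca, X. Li, *C\*-envelopes for operator algebras with a coaction and co-universal C\*-algebras for product systems*, arXiv:2012.12435.
- [DL] A. Dor-On, B. Li, *A Nica-amenable submonoid of a group which fails to embed in an amenable group*, arXiv:2609.12187.
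- [Ex] R. Exel, *Partial dynamical systems, Fell bundles and applications*, AMS, 2017.
- [Fo] N. Fowler, *Discrete product systems of Hilbert bimodules*, Pacific J. Math. 204 (2002).
- [HS1] M. A. Hossain, S. Sundar, *Reduced C\*-algebras of product systems: an $E_0$-semigroup and a groupoid perspective*, arXiv:2507.20319.
- [HS2] M. A. Hossain, S. Sundar, *Some remarks on reduced C\*-algebras of semigroup dynamical systems and product systems*, arXiv:2604.03668.
- [KKLL] E. Kakariadis, E. Katsoulis, M. Laca, X. Li, *Couniversality and controlled maps on product systems over right LCM semigroups*, Anal. PDE 16 (2023).
- [KLS] E. Katsoulis, M. Laca, C. Sehnem, *On Toeplitz algebras of product systems*, arXiv:2409.12458.
- [KP1] E. Kakariadis, I. A. Paraskevas, *On Fock covariance for product systems and the reduced Hao–Ng isomorphism problem by discrete actions*, arXiv:2403.19764.
- [KP2] E. Kakariadis, I. A. Paraskevas, *Finite-dimensional approximations for C\*-algebras of product systems*, arXiv:2610.08193.
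- [Li] X. Li, *Semigroup C\*-algebras*, arXiv:1707.05940.
- [RRS] A. Rennie, D. Robertson, A. Sims, *Groupoid Fell bundles for product systems over quasi-lattice ordered groups*, arXiv:1501.05476.
- [Se1] C. Sehnem, *On C\*-algebras associated to product systems*, J. Funct. Anal. 277 (2019).
- [Se2] C. Sehnem, *C\*-envelopes of tensor algebras of product systems*, arXiv:2110.08734.
- [SW] A. Sims, D. Williams, *Amenability for Fell bundles over groupoids*, Illinois J. Math. 57 (2013).
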